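\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{An elementary proof of the isomorphism theorem\\
for tetravalent cyclic Haar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
Koike and Kov\'acs determined when two connected cyclic Haar graphs of valency $4$
are isomorphic. We give a short, self-contained proof of their theorem, based on
Sylow's theorem and on counting walks modulo $2$ and $3$. It needs no classification
of symmetric graphs and no computer calculation.
\end{abstract}

\section{Introduction}

For $S\subseteq\Z_n$, the \emph{cyclic Haar graph} $H(\Z_n,S)$ of Hladnik,
Maru\v si\v c and Pisanski \cite{HMP} has two copies $\Z_n^+$ and $\Z_n^-$ of $\Z_n$
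as its color classes, and $x^+$ is joined to $(x+s)^-$ for all $x\in\Z_n$ and $s\in S$.
Two sets $S,T\subseteq\Z_n$ are \emph{affinely equivalent}, written $S\sim T$, if
$aS+b=T$ for some $a\in\Z_n^*$ and $b\in\Z_n$. In that case $x^+\mapsto(ax)^+$,
$x^-\mapsto(ax+b)^-$ is an isomorphism from $H(\Z_n,S)$ to $H(\Z_n,T)$.

Conversely, isomorphism implies affine equivalence if the valency is at most $3$,
by Wiedemann and Zieve \cite{WZ}, or if the graphs have no $4$-cycles, by Koike,
Kov\'acs, Maru\v si\v c and Muzychuk \cite{KKMM}. For recent work on the general
problem see \cite{DR}. Exceptions first occur in valency $4$, and Koike and Kov\'acs
found all the connected ones. Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{KK}}]\label{main}
Let $H(\Z_n,S)$ and $H(\Z_n,T)$ be connected, with $|S|=|T|=4$. These graphs are
isomorphic if and only if one of the following holds.
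\begin{enumerate}[(1)]
\item $S\sim T$.
\item $n=2m$, $S\sim\{0,u,v,v+m\}$ and $T\sim\{0,u+m,v,v+m\}$, where
\[
\Z_n=\sg{u,v},\quad 2\mid u,\quad 2u\mid m,\quad
u/2\not\equiv v+m/(2u)\pmod{m/u}.
\]
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The two cases exclude each other, by Lemma~\ref{pair} below.
Case (2) forces $8\mid n$, and it occurs for every such $n$, with $u=2$ and $v=1$.

\medskip

The proof in \cite{KK} determines automorphism groups and normalizers in the
exceptional family and counts their cyclic subgroups. The reduction to that family
uses, among other results, a classification of tetravalent arc-transitive Cayley
graphs of dihedral groups \cite{KKM}, the CI-property of arc-transitive circulants
(see \cite{Li}), and a computer check of five graphs. None of these steps is needed
here. An isomorphism gives a second cyclic group of automorphisms of $H(\Z_n,S)$,
and we conjugate it towards the group of translations one prime at a time. This
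either yields $S\sim T$ or produces an isomorphism commuting with the translation
by $n/2$ (Theorem~\ref{reduction}). Such an isomorphism can be followed edge by edge
(Theorem~\ref{special}).

Several ideas come from earlier work, although everything we use beyond elementary
group theory is proved below. The passage from isomorphisms to conjugacy is due to
Babai \cite{Bab} and was adapted to Haar graphs in \cite{KK}. Applying Sylow's theorem
to primes larger than the valency is standard (see \cite{Li}). The normalizer argument
in Lemma~\ref{sylow} is a version of one in \cite[Section 3]{KKMM}. There it is
combined with a solvability theorem of Muzychuk \cite{Muz}. We use Lemma~\ref{odd}
instead, which applies Schur's method of taking $p$th powers in a group ring
(see \cite[Chapter IV]{Wie}). Finally, the isomorphism in Lemma~\ref{pair} extends
the one given for $2u=m$ in \cite[Section 3]{KK}, where the cycles used in the proof
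of Theorem~\ref{special} also appear.

\section{Cosets and bicyclic groups}

Put $V=\Z_n^+\cup\Z_n^-$. Permutations act on the right. The \emph{label} of an edge
$\{x^+,y^-\}$ is $y-x$. The neighborhoods of $x^+$ and $x^-$ in $H(\Z_n,S)$ are
$(x+S)^-$ and $(x-S)^+$, so the graph is connected exactly when $S-S$ generates $\Z_n$.
The automorphism $x^\pm\mapsto(-x)^\mp$ exchanges the color classes. Hence two
isomorphic connected cyclic Haar graphs admit an isomorphism that preserves each
color class. \emph{From now on, all isomorphisms and automorphisms are of this kind.}

The additive order of $u\in\Z_n$ is denoted by $|u|$. A \emph{$p$-coset} is a coset of
a subgroup of order $p$. For $k\mid n$, every unit of $\Z_k$ lifts to a unit of $\Z_n$.
So affine transformations lift as well, and every element of $\Z_n$ is a unit multiple
of a divisor of $n$.

\begin{lem}\label{cosets}
Let $K\le\Z_n$. If $S-S$ generates $\Z_n$ and $S\subseteq(x+K)\cup(y+K)$, then some
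affine transformation sends $x$ to $0$ and $y+K$ to $1+K$.
\end{lem}

\begin{proof}
The coset $y-x+K$ generates $\Z_n/K$, so it contains a unit $a$ of $\Z_n$.
Take $w\mapsto a^{-1}(w-x)$.
\end{proof}

For $\alpha=x^\pm$ and $t\in\Z_n$, write $\alpha+t=(x+t)^\pm$. The translations
$\alpha\mapsto\alpha+t$ form a group $C$ of automorphisms of every $H(\Z_n,S)$, and we
identify the subgroups of $C$ with those of $\Z_n$. If $n$ is even, $z$ denotes the
translation by $n/2$. As in \cite{KK}, a \emph{bicyclic group} of $H(\Z_n,S)$ is a
cyclic group of automorphisms that is regular on each color class. The Sylow
$p$-subgroup of a cyclic group $X$ is denoted by $X_p$.

\begin{lem}\label{babai}
Let $f$ be an isomorphism from $\Gamma=H(\Z_n,S)$ to $H(\Z_n,T)$. Then $X=fCf^{-1}$ is
a bicyclic group of $\Gamma$. For every automorphism $g$ of $\Gamma$, the group
$X^g=g^{-1}Xg$ arises in the same way from the isomorphism $g^{-1}f$.
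If $X=C$, then $S\sim T$.
\end{lem}

\begin{proof}
Only the last claim needs an argument. If $f$ normalizes $C$, there is a unit $a$ with
$(\alpha+t)^f=\alpha^f+at$ for all $\alpha$ and $t$. Thus $f$ sends $x^+$ to $(ax+b)^+$
and $x^-$ to $(ax+b')^-$ for some $b,b'$, and $T=aS+b'-b$.
\end{proof}

\begin{lem}\label{local}
Let $g$ be an automorphism of prime order $p$ of a connected graph. If $g$ has a fixed
vertex, then it has a $p$-cycle on the neighbors of some fixed vertex.
\end{lem}

\begin{proof}
By connectedness, some fixed vertex is adjacent to a vertex that is moved.
\end{proof}

\section{Haar graphs whose connection set contains a $2$-coset}

This section deals with isomorphisms that commute with $z$.

\begin{thm}\label{special}
Let $n=2m$, and let $H(\Z_n,S)$ and $H(\Z_n,T)$ be connected of valency $4$. Suppose
that $S$ contains a $2$-coset and that some isomorphism between the graphs commutes
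with $z$. Then (1) or (2) of Theorem~\ref{main} holds.
\end{thm}

We begin with the pairs of sets that can arise.

\begin{lem}\label{pair}
Let $n=2m$, let $u$ be a positive integer with $2u\mid m$, and let $\Z_n=\sg{u,v}$. Put
\[
S_1=\{0,u,v,v+m\},\qquad S_2=\{0,u+m,v,v+m\}.
\]
Then $H(\Z_n,S_1)\cong H(\Z_n,S_2)$. If $u$ is odd, then $S_1\sim S_2$. If $u$ is even,
then $S_1\sim S_2$ if and only if $u/2\equiv v+m/(2u)\pmod{m/u}$.
\end{lem}

\begin{proof}
Put $k=m/u$, an even number. The function $h(x)=x+m\lfloor x/u\rfloor$ on the integers
satisfies
\[
h(x+u)\equiv h(x)+u+m,\qquad h(x+m)\equiv h(x)+m\pmod n.
\]
Since also $h(x)\equiv x\pmod m$, it induces a permutation of $\Z_n$ that fixes every
$2$-coset setwise. The map $x^\pm\mapsto h(x)^\pm$ keeps the label $0$, changes the
label $u$ to $u+m$, and preserves all labels modulo $m$. It is the required isomorphism.

If $u$ is odd, multiplication by the unit $1+m$ takes $S_1$ to $S_2$.

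Let $u$ be even. Then $v$ is prime to $u$, and in particular odd. The only $2$-coset in
$S_1$ or $S_2$ is $\{v,v+m\}$. So an affine transformation $x\mapsto rx+b$ taking $S_1$
to $S_2$ satisfies $rv+b\equiv v\pmod m$ and takes $\{0,u\}$ to $\{0,u+m\}$. The latter
condition means that, for some odd $l$,
\[
(r,b)=(kl+1,\,0)\qquad\text{or}\qquad(r,b)=(kl-1,\,u+m).
\]
In the first case the former condition reads $u\mid lv$, which is false. In the second
it reads
\begin{equation}\label{cong}
klv\equiv 2v-u\pmod{ku}.
\end{equation}
Conversely, if an odd $l$ satisfies \eqref{cong}, then $x\mapsto(kl-1)x+u+m$ maps $S_1$
onto $S_2$, and $kl-1$ is a unit because $S_2-S_2$ generates $\Z_n$. As $v$ is invertible
modulo the even number $u$, such an $l$ exists exactly when $2v-u\equiv k\pmod{2k}$.
This is the congruence in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}]
Let $f$ be an isomorphism from $H(\Z_n,S)$ to $H(\Z_n,T)$ commuting with $z$. Call an
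edge $\{x^+,y^-\}$ \emph{double} if $\{x^+,(y+m)^-\}$ is also an edge, and \emph{single}
otherwise. Then $f$ preserves both kinds of edges. If all edges are double, each of $S$
and $T$ is a union of two $2$-cosets, and $S\sim\{0,m,1,1+m\}\sim T$ by
Lemma~\ref{cosets}.

Otherwise every vertex lies on two edges of each kind. Composing $f$ with a translation,
we may assume that it fixes $0^+$. Translating $S$ or $T$ only shifts the names of the
vertices in $\Z_n^-$, so we may also assume that $\{0^+,0^-\}$ is a single edge and that
$f$ fixes $0^-$. Then
\[
S=\{0,u,v,v+m\},\qquad T=\{0,u',v',v'+m\},
\]
with $u,u'\notin\{0,m\}$. The single edges form cycles of length $2|u|$ in the first
graph and $2|u'|$ in the second. Hence $|u|=|u'|\ge3$.

We claim that, modulo $m$, some affine transformation takes $\{0,u'\}$ to $\{0,u\}$ and
$v'$ to $v$.

\medskip
\noindent{\sc Case 1.} $|u|=4$.

Both $\{0,u\}$ and $\{0,u'\}$ reduce to the subgroup $K$ of order $2$ in $\Z_m$. By
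Lemma~\ref{cosets}, each of the pairs $(v,K)$ and $(v',K)$ can be mapped to $(0,1+K)$.
The claim follows.

\medskip
\noindent{\sc Case 2.} $|u|\ne4$.

Now $2u'\not\equiv0\pmod m$. Write $(x^\pm)^f=f_\pm(x)^\pm$. The labels $0,u$ alternate
along the cycle of single edges through $x^+$ and $x^-$, and $f$ turns them either into
$0,u'$ or into $u',0$, respectively. Put $\epsilon(x)=1$ or $\epsilon(x)=-1$ accordingly.
Then $\epsilon(0)=1$, $\epsilon(x+u)=\epsilon(x)$ and
\begin{equation}\label{single}
f_\pm(x+u)=f_\pm(x)+\epsilon(x)u'.
\end{equation}
For $w\in\{v,v+m\}$, the double edges give
\begin{equation}\label{double}
f_-(x+w)\equiv f_+(x)+v'\pmod m.
\end{equation}
Comparing \eqref{double} at $x$ and at $x+u$, we get
$\epsilon(x+w)u'\equiv\epsilon(x)u'\pmod m$, so $\epsilon(x+w)=\epsilon(x)$. Since $S$
generates $\Z_n$, it follows that $\epsilon=1$ everywhere, that is, $f_+=f_-$.

By \eqref{single} and \eqref{double}, the residue of $f_+(x+s)-f_+(x)$ modulo $m$ is
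independent of $x$ for every $s\in S$, and hence for every $s\in\Z_n$. Thus
$f_+(x)\equiv rx\pmod m$ for some $r$, which is a unit modulo $m$ because $f_+$ is onto.
We have $ru\equiv u'$ and $rv\equiv v'\pmod m$, so multiplication by $r^{-1}$ proves
the claim.

\medskip

Lift the transformation in the claim to $\Z_n$. After adding $m$ if necessary, it takes
$\{v',v'+m\}$ to $\{v,v+m\}$, and $\{0,u'\}$ to either $\{0,u\}$ or $\{0,u+m\}$. In the
first case $S\sim T$. In the second,
\[
T\sim\{0,u+m,v,v+m\}\qquad\text{and}\qquad|u+m|=|u'|=|u|.
\]
Multiplying $u$ and $v$ by a unit, which fixes $m$, we may assume that $u$ is a positive
divisor of $n$. From $\sg{u+m}=\sg{u}$ we get $m=ku$ with $1+k$ prime to $|u|=2k$.
So $k$ is even, that is, $2u\mid m$. Also $\Z_n=\sg{u,v,m}=\sg{u,v}$.
Lemma~\ref{pair} now gives (1) or (2).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Condition (1) implies isomorphism, and so does (2), by Lemma~\ref{pair}. For the converse
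we combine Theorem~\ref{special} with the following reduction.

\begin{thm}\label{reduction}
Let $H(\Z_n,S)$ and $H(\Z_n,T)$ be isomorphic connected graphs of valency $4$ with
$S\not\sim T$. Then $n$ is even, both $S$ and $T$ contain a $2$-coset, and some
isomorphism between the graphs commutes with $z$.
\end{thm}

Only the primes $2$ and $3$ require work, and two lemmas take care of them.

\begin{lem}\label{sylow}
Let $X$ be a bicyclic group of a connected graph $H(\Z_n,S)$, and let $p\in\{2,3\}$
divide $n$. Suppose that $U\le X\cap C$ has order prime to $p$, and that $UC_p$ and
$UX_p$ have the same orbits. Then there is $g\in\sg{C,X}$ such that
\begin{enumerate}[(1)]
\item if $p=2$, then $z\in X^g$;
\item if $S$ contains no $p$-coset, then $C_p\le X^g$.
\end{enumerate}
\end{lem}

\begin{proof}
By Sylow's theorem, there is $g\in\sg{C_p,X_p}$ such that $P=\sg{C_p,X_p^g}$ is a
$p$-group. Being contained in $\sg{C_p,X_p}$, the group $P$ centralizes $U$ and fixes
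every orbit $B$ of $UC_p$ setwise. As $P$ is normal in $PU$, which is transitive on $B$,
the lengths of the $P$-orbits in $B$ divide $|B|=|U||C_p|$, and so divide $|C_p|$. Call a
subgroup of $P$ \emph{full} if it is cyclic and has the same orbits as $P$. We have shown
that $C_p$ and $X_p^g$ are full.

\medskip

(1): The group induced by $P$ on any one orbit has a central involution. A regular abelian
permutation group is its own centralizer, so this involution is induced by an element of
$C_2$ and by an element of $X_2^g$. Hence the involutions of these two cyclic groups agree
on every orbit.

\medskip

(2): Let $N=N_P(C_p)$. It suffices to show that $C_p$ is the only full subgroup contained
in $N$. Indeed, conjugates of full subgroups are full, so this gives $N_P(N)=N$. In a
$p$-group this forces $N=P$, and then $X_p^g=C_p$.

For each $h\in N$ there is an integer $r$, prime to $p$, such that
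$(\alpha+t)^h=\alpha^h+rt$ for all $\alpha\in V$ and $t\in C_p$. Given a vertex $\beta$,
we have $\beta^h=\beta+t$ for some $t\in C_p$, and therefore
\begin{equation}\label{powers}
\beta^{h^i}=\beta+(1+r+\dots+r^{i-1})t\qquad(i\ge1).
\end{equation}
Let $N_1$ be the subgroup of those $h\in N$ for which we can take $r\equiv1\pmod{2p}$.
It contains $C_p$.

Suppose that $N_1\ne C_p$. The two groups have the same orbits, so some $h\in N_1$ of
order $p$ fixes a vertex. By Lemma~\ref{local}, we can choose $\beta$ adjacent to a fixed
vertex $\alpha$ and with $t\ne0$. Since $1+r+\dots+r^{p-1}\equiv p\pmod{p^2}$, taking
$i=p$ in \eqref{powers} gives $pt=0$. Then $rt=t$, and the cycle of $h$ through $\beta$ is
$\beta+\sg{t}$. This cycle consists of neighbors of $\alpha$, so $S$ contains a $p$-coset,
a contradiction. Thus $N_1=C_p$.

If $p=3$, every $h\in N$ has odd order, so $r\equiv1\pmod 3$. As $r$ can be chosen odd,
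$N=N_1$. Hence any $h\in N\setminus C_p$ must have $p=2$, $4\mid n$ and
$r\equiv-1\pmod4$. By \eqref{powers}, $h^2$ then preserves the residue modulo $4$ of every
vertex. A cycle of $h$ therefore meets at most two residue classes, whereas an orbit of
$C_2$ meets all four. So $h$ does not generate a full subgroup, as required.
\end{proof}

Let $O\le C$ consist of the elements of odd order, and $Y\le C$ of the elements of order
prime to $6$. Thus $O=YC_3$. The next lemma provides the hypothesis on orbits that
Lemma~\ref{sylow} needs when $p=3$.

\begin{lem}\label{odd}
Let $H(\Z_n,S)$ be connected of valency $4$, with $3\mid n$. Let $G$ be a group of
automorphisms that centralizes $Y$ and contains an element of order $3$ fixing a vertex.
Then $G$ permutes the orbits of $O$.
\end{lem}

\begin{proof}
Let $q>1$ be a power of $p\in\{2,3\}$. For $t\in\Z_n$, let $\nu_q(t)$ be the number of
pairs $(s,s')\in S\times S$ with $q(s-s')=t$. In $\Z[\xi]/(\xi^n-1)$ we have
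\[
\Big(\sum_{s,s'\in S}\xi^{s-s'}\Big)^q\equiv\sum_{t\in\Z_n}\nu_q(t)\,\xi^t\pmod p,
\]
and the coefficient of $\xi^t$ on the left counts the walks of length $2q$ from any vertex
$\alpha$ to $\alpha+t$. Put
\[
D_q=Y\cup\{t: p\nmid\nu_q(t)\},\qquad W_q=\sg{D_q}.
\]
Then $Y\le W_q\le q\Z_n$. Since $G$ preserves numbers of walks and centralizes $Y$, it
preserves the relation $\{(\alpha,\alpha+t):\alpha\in V,\ t\in D_q\}$. The connected
components of this relation are the orbits of $W_q$, so $G$ permutes these orbits.

Let $k_i$ be the number of elements of $S$ congruent to $i$ modulo $3$. By connectedness
no $k_i$ equals $4$, which leaves two cases.

\medskip
\noindent{\sc Case 1.} The $k_i$ are $3,1,0$ or $2,1,1$ in some order.

Take $q=4^n$, so that $q\Z_n=O$ and $q\equiv1\pmod3$. The sum of $\nu_q(t)$ over all
$t\equiv1\pmod3$ is $k_0k_1+k_1k_2+k_2k_0$, which is $3$ or $5$. One of its terms is odd,
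so $W_q\not\le3\Z_n$, that is, $C_3\le W_q$. Hence $W_q=O$, and we are done.

\medskip
\noindent{\sc Case 2.} The $k_i$ are $2,2,0$ in some order.

We show that this cannot happen. Put $Q=\Z_n/W_3$. As $W_3\le3\Z_n$, a coset of $W_3$
contains at most two elements of $S$. By Lemma~\ref{local}, some element of $G$ fixes a
vertex and acts as a $3$-cycle on its four neighbors. It preserves the partition of these
neighbors by $W_3$-orbits. This partition has no class of size $2$, since such a class
would meet its image in exactly one vertex. So the four elements of $S$ are distinct in $Q$.

No three of them form a $3$-coset of $Q$, for their residues modulo $3$ would then be all
equal or all different. Consequently, the multiset $R=\{3s+W_3:s\in S\}$ has multiplicities
at most $2$. For $y\in Q$, let $\rho(y)=\sum_{t\in y}\nu_3(t)$. This is the number of ways
to write $y$ as a difference of two members of $R$, so $\rho(0)\in\{4,6,8\}$. By the
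definition of $W_3$, we have $3\mid\rho(y)$ for $y\ne0$. The values of $\rho$ add up to
$16$, and hence $\rho(0)=4$.

Thus $R$ is a set of four elements, and $\rho(y)=|R\cap(R+y)|\in\{0,3\}$ for $y\ne0$.
It follows that $|R-R|=1+12/3=5$. If $x,y\in R-R$, then $R+x$ and $R+y$ each contain at
least three of the four elements of $R$. They therefore meet, and $x-y\in R-R$. So $R-R$
is a subgroup of order $5$ in $Q$. This is impossible, because $Y\le W_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
If both $S$ and $T$ contained a $3$-coset, both would be affinely equivalent to
$\{0\}\cup(1+\sg{n/3})$, by Lemma~\ref{cosets}. The theorem is symmetric in $S$ and $T$, so
we may assume that $S$ contains no $3$-coset.

Choose an isomorphism $f$ from $H(\Z_n,S)$ to $H(\Z_n,T)$ for which $|X\cap C|$ is as large
as possible, where $X=fCf^{-1}$. By Lemma~\ref{babai}, $X\ne C$. The group $X\cap C$ is
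central in $G=\sg{C,X}$, so it lies in $X^g$ for every $g\in G$. Lemma~\ref{babai} and the
choice of $f$ give
\begin{equation}\label{max}
X^g\cap C=X\cap C\qquad\text{for all }g\in G.
\end{equation}

Let $p$ be a prime such that no element of order $p$ in $G$ fixes a vertex. Since
$|G|=n|G_{0^+}|$, both $C_p$ and $X_p$ are Sylow $p$-subgroups of $G$. They are conjugate,
so $C_p\le X$ by \eqref{max}. By Lemma~\ref{local} this applies to all $p\ge5$. Thus
$Y\le X$, and $Y$ is central in $G$.

Next we show that $C_3\le X$. By the previous paragraph, we may assume that $3\mid n$ and
that some element of order $3$ in $G$ fixes a vertex. Then $X$ permutes the orbits of
$O=YC_3$, by Lemma~\ref{odd}. As $X$ is cyclic and regular on each color class, these are
also the orbits of its subgroup of order $|O|$, namely $YX_3$. Lemma~\ref{sylow}(2) with
$U=Y$, together with \eqref{max}, gives $C_3\le X$.

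We now have $O\le X$. Since $X\ne C$, the number $n$ is even and $C_2\not\le X$. The groups
$OC_2=C$ and $OX_2=X$ have the same orbits, so Lemma~\ref{sylow} applies with $p=2$ and
$U=O$. In view of \eqref{max}, part (2) shows that $S$ contains a $2$-coset, and part (1)
shows that $z\in X$. The only involution of $X$ is $fzf^{-1}$, so $f$ commutes with $z$.
Finally, $f$ maps double edges to double edges, so $T$ contains a $2$-coset too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bab} L.~Babai, Isomorphism problem for a class of point-symmetric structures,
\emph{Acta Math. Acad. Sci. Hungar.} {\bf 29} (1977), 329--336.

\bibitem{DR} T.~Dobson and G.~Robson, On the BCI problem, arXiv:2411.07652.

\bibitem{HMP} M.~Hladnik, D.~Maru\v si\v c and T.~Pisanski, Cyclic Haar graphs,
\emph{Discrete Math.} {\bf 244} (2002), 137--152.

\bibitem{KK} H.~Koike and I.~Kov\'acs, Isomorphic tetravalent cyclic Haar graphs,
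\emph{Ars Math. Contemp.} {\bf 7} (2014), 215--235. Our citations refer to
arXiv:1212.3208.

\bibitem{KKMM} H.~Koike, I.~Kov\'acs, D.~Maru\v si\v c and M.~Muzychuk, Cyclic groups are
CI-groups for balanced configurations, arXiv:1511.07285.

\bibitem{KKM} I.~Kov\'acs, B.~Kuzman and A.~Malni\v c, On non-normal arc-transitive
$4$-valent dihedrants, \emph{Acta Math. Sin. (Engl. Ser.)} {\bf 26} (2010), 1485--1498.

\bibitem{Li} C.~H.~Li, On isomorphisms of finite Cayley graphs: a survey,
\emph{Discrete Math.} {\bf 256} (2002), 301--334.

\bibitem{Muz} M.~Muzychuk, On the isomorphism problem for cyclic combinatorial objects,
\emph{Discrete Math.} {\bf 197/198} (1999), 589--606.

\bibitem{WZ} D.~Wiedemann and M.~E.~Zieve, Equivalence of sparse circulants: the bipartite
\'Ad\'am problem, arXiv:0706.1567.

\bibitem{Wie} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

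\end{thebibliography}
\end{document}
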